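\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Strong maximum principle at singular points]{Strong maximum principle at singular points for the horizontal mean curvature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the strong maximum principle for horizontal mean curvature when the touching point is singular and not necessarily isolated. Under the rank condition of Cheng, Chiu, Hwang and Yang, we prove it for smooth hypersurfaces in every subriemannian manifold of step two, with no assumption on the singular sets and no symmetry. In contact manifolds of dimension at least five, $C^2$ regularity is enough. We also show that the rank condition does not imply the principle in general. It fails in step three, and in higher step it fails even when one hypersurface is minimal.
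\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The strong maximum principle (SMP) goes back to E. Hopf \cite{Ho}. Bony \cite{Bo} carried it over to operators of H\"ormander type by showing that maxima propagate along vector fields and their brackets. His method has been adapted to many nonlinear equations; see \cite{BG}, \cite{CZ}. For horizontal mean curvature, the SMP says that two hypersurfaces with suitably ordered curvatures cannot touch from one side unless they coincide. This operator is undefined at the singular (characteristic) points of a hypersurface, and there Bony's method does not apply.

A weak comparison principle allowing singular points was proved by Cheng, Hwang, Malchiodi and Yang \cite{CHMY}. Cheng, Chiu, Hwang and Yang \cite{CCHY} obtained the SMP for graphs, assuming a rank condition and a one-parameter group of isometries, in two cases: the touching point is nonsingular (their Theorems C and C$'$), or it is an isolated singular point of one hypersurface (their Theorems J and J$'$). They left the general singular point open, and we know of no later work on it. We show here that under their rank condition the answer is positive in step two and negative in step three.

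Let $M$ be a smooth manifold of dimension $m+1$ with a volume form and a distribution $\xi$ of rank $r$ carrying a metric. Let $X_1,\dots,X_r$ be a local orthonormal frame of $\xi$, and write $X\phi=(X_1\phi,\dots,X_r\phi)$. The horizontal mean curvature of the level sets of $\phi$ is
\[
H_\phi=\dv\Big(\sum_i \frac{X_i\phi}{|X\phi|}X_i\Big).
\]
Take any local coordinates $(x,t)\in\Omega\times I$, where $\Omega\subset\R^m$ is a domain. For a function $u$ with graph $\Sigma_u$ we set $H(u)(x)=H_{u-t}(x,u(x))$. The singular set $S(u)$ consists of those $x$ for which $\xi\subset T\Sigma_u$ at $(x,u(x))$. We consider functions $u,v\in C^2(\Omega)$ such that, for some constant $C_0$,
\begin{equation}\label{hyp}
v\ge u\ \text{ in }\Omega,\qquad H(v)\le H(u)+C_0(v-u)\ \text{ in }\Omega\setminus(S(u)\cup S(v)).
\end{equation}
A point where $u=v$ is a \emph{touching point}. It is singular for both functions or for neither.

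A covector $\theta$ annihilating $\xi$ has a Levi form $\omega_\theta(X,X')=-\theta([X,X'])$ on $\xi$. At a singular point of $u$ we write $\omega$ for the Levi form of $d(u-t)$. Thus $\omega=0$ exactly when $\xi+[\xi,\xi]\subset T\Sigma_u$ at that point. Our basic result needs no H\"ormander condition.

\begin{thm}\label{A}
Let $u,v$ satisfy \eqref{hyp} and let $x_0$ be a singular touching point. Suppose that either
\begin{enumerate}
\item[(a)] $\rank\omega\ge3$ at $x_0$, or
\item[(b)] $\omega\ne0$ at $x_0$, $u,v\in C^3$, and $\mathcal H^{m-1}(S(u)\cup S(v))=0$.
\end{enumerate}
Then $x_0$ is a limit of nonsingular touching points.
\end{thm}

To pass from Theorem \ref{A} to the SMP we use one of two conditions on $\xi$.
\begin{enumerate}
\item[(R)] For every smooth local subbundle $\xi'\subset\xi$ of corank one, the Lie span of the sections of $\xi'$ has rank at least $m$ at every point.
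\item[(L)] $\rank\omega_\theta\ge3$ for every nonzero covector $\theta$ annihilating $\xi$.
\end{enumerate}
Condition (R) is the rank condition of \cite{CCHY}. We read it as an inequality, as in their Proposition 4.2; equality holds when $\xi'$ is tangent to a hypersurface. Condition (L) extends the criterion of their Proposition 4.1 to any corank. It holds on all contact manifolds of dimension at least five. Among Carnot groups, (L) singles out the plentiful groups of \cite{PSV}, and (R) corresponds to the hypergenerated groups of \cite{LNPV}.

\begin{thm}\label{B}
Assume \textup{(R)}. Let $u,v\in C^\infty(\Omega)$ satisfy \eqref{hyp}, and suppose the graphs touch at a point where $\xi+[\xi,\xi]\not\subset T\Sigma_u$. Then $u\equiv v$ in $\Omega$. In particular, if $\xi+[\xi,\xi]=TM$, the SMP holds at every touching point.
\end{thm}

\begin{thm}\label{C}
Assume \textup{(L)}. If $u,v\in C^2(\Omega)$ satisfy \eqref{hyp} and touch at some point, then $u\equiv v$ in $\Omega$.
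\end{thm}

For a smooth vector field $\vec F$ on $\Omega$, the frame $X_j=\partial_j-F_j\partial_t$ and Lebesgue measure give
\[
H(u)=H_{\vec F}(u):=\dv\frac{\nabla u+\vec F}{|\nabla u+\vec F|}.
\]

\begin{cor}\label{D}
Suppose $\rank(\partial_kF_j-\partial_jF_k)\ge3$ in $\Omega$, as is the case in the Heisenberg group $H_n$, $n\ge2$. Let $u\le v$ be $C^2$ functions with $H_{\vec F}(v)\le H_{\vec F}(u)$ wherever both sides are defined. Then $u<v$ in $\Omega$ or $u\equiv v$.
\end{cor}

The next statement removes both hypotheses on singular points from Theorem K of \cite{CCHY}. Curvatures are computed with defining functions that are negative inside.

\begin{cor}\label{E}
Assume \textup{(L)}. Let $U_1\subset U_2$ be $C^2$ domains in $M$ with connected boundaries, and let $h$ be locally Lipschitz on $M$. Suppose $H_{\partial U_1}\le h$ and $H_{\partial U_2}\ge h$ at nonsingular points. Then $\partial U_1$ and $\partial U_2$ are disjoint or equal.
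\end{cor}

\begin{cor}\label{F}
In a Carnot group of step two, the SMP holds for all pairs of $C^2$ graphs satisfying \eqref{hyp} if and only if \textup{(L)} holds.
\end{cor}

We turn to sharpness. In $H_1$, where $\vec F=(-x_2,x_1)$, the functions
\begin{equation}\label{H1}
u=x_1x_2,\qquad v=x_1x_2+x_1^2
\end{equation}
have zero mean curvature and touch exactly along their common singular line $x_1=0$. So the condition on $\mathcal H^{m-1}$ in Theorem \ref{A}(b) cannot be omitted. One might hope that (R) alone implies the SMP, at least in the translation-invariant setting of \cite{CCHY}. This is false.

\begin{thm}\label{G}
\textup{(a)} Let $(x,y)\in\R^2\times\R^2$ and $\vec F=(y_1^2-y_2^2,-2y_1y_2,0,0)$. The associated structure on $\R^5$ has step three and satisfies \textup{(R)}. Near the origin, the functions
\[
u=\tfrac12|y|^2,\qquad v=(1-|x|^2)|y|^2
\]
satisfy $v>u$ and $H_{\vec F}(v)<H_{\vec F}(u)$ for $y\ne0$. They touch along $\{y=0\}=S(u)=S(v)$.

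\textup{(b)} There are a structure on a Euclidean space, invariant under $t$-translations and satisfying \textup{(R)}, and a nonzero polynomial $v$ with $v(0)=0$, such that near the origin $v\ge0$ and $H(v)\le0=H(0)$ wherever these are defined.

Both examples lift to Carnot groups satisfying \textup{(R)}.
\end{thm}

Thus the hypothesis on $\xi+[\xi,\xi]$ in Theorem \ref{B} cannot be dropped. When $\omega=0$, Theorem J$'$ of \cite{CCHY} still applies to isolated singular points, and Theorem \ref{G} shows that it does not extend to non-isolated ones. We do not decide whether the SMP can fail under (R) when $\omega=0$ and both hypersurfaces are minimal.

Theorem \ref{A} is proved by contradiction. If the graphs touch only at singular points, a barrier bounds $v-u$ below by a power of the horizontal gradient. The flows of the horizontal tangent fields give a Hardy inequality. Together these force the sublevel sets of $v-u$ to shrink too fast. A few configurations with $\rank\omega=2$ escape this argument and are treated by blow-up. We borrow the doubling of variables from viscosity theory \cite{CIL} and the level set iteration from De Giorgi \cite{DG}.

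\section{Graphs and propagation from nonsingular points}

Throughout, $u,v$ satisfy \eqref{hyp}, $w=v-u$, $K=\{w=0\}$ and $S=S(u)\cup S(v)$. Estimates are local, and $C,c$ denote positive constants. For $\zeta\in\R^r\setminus\{0\}$ let $N(\zeta)=\zeta/|\zeta|$, and let $\pi_\zeta$ be the orthogonal projection onto $\zeta^\perp$. Then $N'(\zeta)=\pi_\zeta/|\zeta|$.

Write $X_i=\sum_ka_i^k(x,t)\partial_k+c_i(x,t)\partial_t$, and define vector fields on $\Omega$ by
\[
Y_i^u=\sum_ka_i^k(x,u(x))\partial_k,\qquad Y_i=\sum_ka_i^k(x,v(x))\partial_k .
\]
Let $p$ and $q$ be the values of $X(u-t)$ on $\Sigma_u$ and of $X(v-t)$ on $\Sigma_v$. They are $C^1$ maps $\Omega\to\R^r$ with zero sets $S(u)$ and $S(v)$, and
\begin{equation}\label{qp}
q-p=Yw+wb,\qquad b\in C^1(\Omega;\R^r).
\end{equation}
Put $\nu=N(p)$, $n=N(q)$, $A=n-\nu$, and $\mathcal L=\sum_{i,j}(\pi_q)_{ij}Y_iY_j$.

\begin{lem}
In $\Omega\setminus S$ we have
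\begin{equation}\label{div}
\sum_iY_iA_i\le C\Big(|A|+\frac w{|p|}\Big),\qquad \dv\sum_i(n_iY_i-\nu_iY_i^u)\le C .
\end{equation}
At points where $p\neq0$ and $|q-p|\le|p|/2$ we have
\begin{gather}
\sum_{i,j}\Big(N'(q)_{ij}Y_iY_jw+(N'(q)-N'(p))_{ij}Y_ip_j\Big)\le C\,\frac{|Dw|+w}{|p|},\label{lin1}\\
\mathcal Lw\le C\,\frac{|Dw|+w}{|p|}.\label{lin2}
\end{gather}
\end{lem}

\begin{proof}
Along $\Sigma_u$ the field $X_i+p_i\partial_t$ is tangent to $\Sigma_u$ and projects to $Y_i^u$. The $t$-derivative of the unit vector $N(X(u-t))$ is orthogonal to $p$. Hence
\[
H(u)=\sum_i\big(Y_i^u\nu_i+\nu_i(\dv X_i)(x,u)\big),
\]
and likewise for $v$. Subtracting, and using $|(Y_i-Y_i^u)\nu_i|\le Cw/|p|$, we obtain \eqref{div}.

By \eqref{qp}, $Y_iq_j=Y_ip_j+Y_iY_jw+O(|Dw|+w)$. Also $|A|\le C|q-p|/|p|$. These turn the first inequality in \eqref{div} into \eqref{lin1}. Finally \eqref{lin2} follows from $|N'(q)-N'(p)|\le C|q-p|/|p|^2$.
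\end{proof}

We identify vector fields tangent to $\Sigma_u$ with their projections to $\Omega$. The following is Bony's argument, as used in \cite{CCHY}. We include it because we have less regularity and no symmetry.

\begin{prop}\label{nonsing}
Let $x_0$ be a nonsingular touching point. Suppose that near $x_0$ the $C^1$ sections of $\xi\cap T\Sigma_u$ and their first brackets span $\R^m$. Alternatively, suppose that $u$ is smooth and the Lie span of the smooth sections has rank $m$. Then $w=0$ near $x_0$.
\end{prop}

\begin{proof}
We work near $x_0$, where \eqref{lin2} holds. Let $\{h>0\}$, with $h=\rho^2-|x-x_*|^2$, be a ball missing $K$ with a point $x_1\in K$ on its boundary. After shrinking the ball we may assume that its closure meets $K$ only at $x_1$.

We claim that $\pi_pYh=0$ at $x_1$. If not, then for large $d$ the function $\varphi=e^{dh}-1$ satisfies $\mathcal L\varphi>C(|D\varphi|+|\varphi|)/|p|$ on a small closed ball $U$ centered at $x_1$. For small $\eps>0$, the function $w-\eps\varphi$ is positive on $\partial U$. At $x_1$ it vanishes with nonzero gradient. So it has a negative interior minimum, where \eqref{lin2} is violated.

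The claim says that the sections of $\xi\cap T\Sigma_u$ are tangent to $K$ in the sense of the Appendix. If two $C^1$ fields $Z,Z'$ are tangent to $K$, their flows preserve $K$ by Lemma \ref{bony}. The curve $s'\mapsto\Phi_Z^{-s}\Phi_{Z'}^{s'}\Phi_Z^{s}(x_1)$ then lies in $K$, so its velocity at $s'=0$ is orthogonal to $x_1-x_*$. Differentiating in $s$ shows that $[Z,Z']$ is tangent to $K$. In the smooth case this can be iterated. Under either hypothesis $x_1-x_*$ is orthogonal to all of $\R^m$, which is absurd. So no such ball exists, and $K$ is a neighborhood of $x_0$.
\end{proof}

The next proof is a variant of a density argument of Derridj \cite{De}.

\begin{prop}\label{size}
If \textup{(R)} holds and $u$ is smooth, then $\mathcal H^{m-1}(S(u))=0$.
\end{prop}

\begin{proof}
Applying (R) to $\xi\cap\ker df$, for a function $f$ with $df|_\xi\ne0$, shows that $\xi$ is bracket generating. Let $\phi=u-t$. At a singular point, some iterated horizontal derivative of $\phi$ is therefore nonzero. Taking one of least order, we find an iterated derivative $f$ of $\phi$ with $f=0$ and $df|_\xi\neq0$ at the point. Near that point $\Gamma=\{\phi=f=0\}$ is a submanifold of dimension $m-1$. Countably many such $\Gamma$ cover the singular set.

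Suppose the singular set has positive measure in some $\Gamma$, and let $\Gamma^*$ be the set of its density points there. A smooth function vanishing on $\Gamma^*$ has zero derivative along $\Gamma$ at each point of $\Gamma^*$. Hence the smooth fields $Z$ with $Z\phi=Zf=0$ on $\Gamma^*$ are closed under brackets. They include all sections of $\xi\cap\ker df$. The Lie span of these sections thus has rank at most $m-1$ on $\Gamma^*$, contrary to (R).
\end{proof}

\section{The linear model at a singular point}

Let the origin be a singular touching point, and set
\[
T_{ij}=Y_jp_i(0),\qquad D_{ij}=Y_iY_jw(0),\qquad W=T-T^*,
\]
where $*$ denotes the transpose. At this point $X_j$ is tangent to $\Sigma_u$, so $T_{ij}=X_jX_i(u-t)$ and $W_{ij}=\omega(X_i,X_j)$. The matrix $D$ is symmetric and nonnegative. By \eqref{qp}, $(Y_jq_i(0))=T+D$. In this section we assume $W\neq0$.

\begin{defn}
$T$ is \emph{exceptional} if $\rank W=2$ and $T=T_0\oplus0$ with respect to $\R^r=(\ker W)^\perp\oplus\ker W$, with $\det T_0\le0$.
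\end{defn}

A matrix of rank one is exceptional, so a nonexceptional $T$ has rank at least two.

\begin{lem}\label{group}
If $T$ is nonexceptional, there are $\sigma\in(1,2)$ and skew-symmetric matrices $E_1,\dots,E_k$ such that $B=e^{TE_k}\cdots e^{TE_1}$ satisfies $\det B>\|B\|^\sigma$.
\end{lem}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of the closed group generated by the matrices $e^{TE}$ with $E$ skew. It suffices to find $P\in\mathfrak g$ whose trace is positive and exceeds the real part of each eigenvalue. Indeed, $e^{sP}$ then satisfies the inequality for $\sigma$ near $1$ and $s$ large, and so do the nearby finite products. A projection of rank at least two is such a $P$.

For skew $E,E'$ we have $[TE,TE']=T(ETE'-E'TE)$, and the matrix $ETE'-E'TE-EWE'$ is skew. Therefore
\begin{equation}\label{EWE}
TEWE'\in\mathfrak g .
\end{equation}
Write $a\wedge b=ab^*-ba^*$ for vectors $a,b$.

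Case 1: $\rank W\ge3$. Then $W$ does not vanish on any hyperplane. Given $a$, choose $b,c$ orthogonal to $Wa$ with $b^*Wc\ne0$. Then $(a\wedge b)W(a\wedge c)=-(b^*Wc)aa^*$, so $Taa^*\in\mathfrak g$. Hence $TQ\in\mathfrak g$ for every matrix $Q$. In particular $\mathfrak g$ contains a projection onto the range of $T$.

Case 2: $\rank W=2$, and $c:=Ta=T^*a\ne0$ for some $a\in\ker W$. Now $(a\wedge b)WE'=a(b^*WE')$, and the rows $b^*WE'$ span $\R^r$. By \eqref{EWE}, $c\zeta^*\in\mathfrak g$ for all $\zeta$. Since $T(a\wedge\zeta)\in\mathfrak g$, also $c'a^*\in\mathfrak g$ for all $c'$ in the range of $T$.

If $a\cdot c=0$, take $c'=Tc$, so that $a\cdot c'=|c|^2$. Choose $\zeta$ with $\zeta\cdot c=1$ and $\zeta\cdot c'=0$. Then $c\zeta^*+|c|^{-2}c'a^*$ is a projection of rank two. If $a\cdot c\ne0$, take $c'\ne0$ in the range of $T$ with $a\cdot c'=0$. From
\[
[c'a^*,c\zeta^*]=(a\cdot c)c'\zeta^*-(\zeta\cdot c')ca^*
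\]
we get $c'\zeta^*\in\mathfrak g$ for all $\zeta$. So $\mathfrak g$ contains a projection onto the span of $c$ and $c'$.

Case 3: $\rank W=2$ and $T=T_0\oplus0$ with $\det T_0>0$. For one of the two quarter turns $J$ of the plane $(\ker W)^\perp$, the matrix $T_0J$ has positive trace and determinant. Both its eigenvalues have positive real part, and we take $P=T_0J\oplus0$.
\end{proof}

\begin{lem}\label{norm}
If $\rank T\ge2$, there are a compact set $\mathcal K$ spanning $\R^r$ and a constant $c_0>0$ such that the norm $\psi(\zeta)=\max_{\ell\in\mathcal K}|\ell\cdot\zeta|$ has the following property:
\[
\zeta\ne0,\quad \ell\in\mathcal K,\quad|\ell\cdot\zeta|=\psi(\zeta)\qquad\Longrightarrow\qquad|\pi_\zeta T^*\ell|\ge c_0 .
\]
\end{lem}

\begin{proof}
Let $\beta(a,b)=a^*Tb$. It suffices to arrange that
\begin{equation}\label{succ}
\text{for each }\ell\in\mathcal K\text{ there is }\ell'\in\mathcal K\text{ with }|\beta(\ell,\ell')|>|\beta(\ell,\ell)| .
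\end{equation}
For then $\psi(T^*\ell)>|\ell\cdot T^*\ell|$. So $T^*\ell$ is not a multiple of any $\zeta$ with $|\ell\cdot\zeta|=\psi(\zeta)$, and compactness gives $c_0$.

First, the polynomial $\delta(a,b)=\beta(a,a)\beta(b,b)-\beta(a,b)\beta(b,a)$ is not identically zero. This is clear if $\beta$ is skew. Otherwise, if $\delta\equiv0$, fixing $a$ with $\beta(a,a)\neq0$ shows that $\beta(b,b)=\lambda(b)\mu(b)$ for two linear forms $\lambda,\mu$. Write $\beta(a,b)=\lambda(a)\mu(b)+\varsigma(a,b)$ with $\varsigma$ skew. Then
\[
0=\delta(a,b)=\varsigma(a,b)\big(\varsigma(a,b)+\lambda(a)\mu(b)-\lambda(b)\mu(a)\big).
\]
One of the two factors vanishes identically, and in either case $\rank T\le1$, a contradiction. Since also $W\neq0$, on a generic plane $U$ the form $\beta$ is nondegenerate and not symmetric.

If $\beta(\ell,\ell)$ is definite on $U$, let $\mathcal K_0$ be the ellipse $|\beta(\ell,\ell)|=1$ in $U$, and pick $\ell_0\in\mathcal K_0$. A tangent vector $\dot\ell\neq0$ to $\mathcal K_0$ at $\ell$ satisfies $2\beta(\ell,\dot\ell)=\ell^*W\dot\ell\ne0$. So \eqref{succ} holds for $\mathcal K_0$. If $\beta(\ell,\ell)$ is not definite on $U$, let $\mathcal K_0=\{\ell_0\}$, where $\ell_0\in U\setminus\{0\}$ and $\beta(\ell_0,\ell_0)=0$. In both cases $T\ell_0\ne0$ and $T^*\ell_0\ne0$.

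Choose a basis $e_1,\dots,e_r$ with $\beta(e_j,\ell_0)\ne0$ for all $j$. Put $\mathcal K=\mathcal K_0\cup\{\eps e_1,\dots,\eps e_r\}$ with $\eps$ small. For $\ell=\eps e_j$ we can take $\ell'=\ell_0$ in \eqref{succ}. If $\ell=\ell_0$ is a null vector, we can take $\ell'=\eps e_j$ for a suitable $j$.
\end{proof}

\section{Singularities and proof of Theorem A}

We place $x_0$ at the origin and assume, for a contradiction, that near $0$
\begin{equation}\label{contra}
w>0\quad\text{wherever }p\ne0\text{ or }q\neq0 .
\end{equation}
If $\rank T\ge2$, two components of $p$ belong to a $C^1$ coordinate system near $0$. Then $\mathcal H^{m-1}(S(u))=0$ near $0$, and $|p|^{-\sigma}$ is integrable there for $\sigma<2$. In case (a), both $T$ and $T+D$ have rank at least two. So in both cases of the theorem, $\mathcal H^{m-1}(S)=0$ near $0$.

\subsection*{The nonexceptional case}
Assume that $T$ is nonexceptional. Here we use only $u,v\in C^2$.

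\begin{lem}\label{hopf}
There are $c,d>0$ such that $w\ge c|p|^{2d}$ near $0$.
\end{lem}

\begin{proof}
Take $\mathcal K,\psi,c_0$ from Lemma \ref{norm}. We choose in turn $R$ small, $\Lambda$ large, $d$ large and $\eps$ small, all independent of a given point $x_1\in B_{R/2}$. On $\bar B_R\times\bar B_{2R}$ put
\[
h(x,y)=\rho^2-\Lambda|x-y|^2-|x-x_1|^4,\qquad\rho=\psi(p(y))\le CR\le1 .
\]
Where $h>0$ we have
\begin{equation}\label{near}
|x-y|\le\Lambda^{-1/2}\rho,\qquad|p(x)-p(y)|\le C\Lambda^{-1/2}\rho,\qquad|x-x_1|^2\le\rho .
\end{equation}
So at such a point $y$ is interior and $|p(x)|$ is comparable to $\rho$. If moreover $|x|=R$, then $\rho\ge R^2/4$, and \eqref{contra} bounds $w(x)$ below by a positive constant.

We claim that $w(x)\ge\eps h_+(x,y)^d$ everywhere. Taking $x=y=x_1$ then proves the lemma. If the claim fails, $\eps h_+^d-w(x)$ has a positive maximum at a point $(x,y)$ with $h>0$. For small $\eps$ this point is interior. Pick $\ell\in\pm\mathcal K$ with $\ell\cdot p(y)=\rho$. Then $y$ maximizes $(\ell\cdot p)^2-\Lambda|x-\cdot\,|^2$, so $\Lambda(y-x)=\rho D(\ell\cdot p)(y)$.

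Now regard $h$ as a function of $x$ alone. By \eqref{near},
\[
Dh=2\rho\big(D(\ell\cdot p)(y)+O(R)\big),\qquad Yh=2\rho\big(T^*\ell+o(1)\big),\qquad|D^2h|\le C\Lambda ,
\]
where $o(1)\to0$ as $R\to0$, uniformly in $\Lambda$. At $x$ we have $w<\eps h^d$, $Dw=\eps D(h^d)$ and $D^2w\ge\eps D^2(h^d)$. Thus $|q-p|\le C\eps d\rho$ at $x$, and $n(x)$ is within $C(\eps d+\Lambda^{-1/2})$ of $N(p(y))$. Lemma \ref{norm} gives $|\pi_qYh|\ge c_0\rho$. From \eqref{lin2} we get
\[
\eps d\,h^{d-2}\big((d-1)c_0^2\rho^2-C\Lambda h\big)\le\mathcal Lw\le C\eps d\,h^{d-1}.
\]
Since $h\le\rho^2$, this gives $(d-1)c_0^2\le C\Lambda$, which is false for large $d$.
\end{proof}

Take $\sigma$, $E_j$ and $B$ from Lemma \ref{group}. Let $d\mu=|p|^{-\sigma}dx$. For skew $E$ let $Z_E=\sum_i(Ep)_iY_i$.

\begin{lem}\label{hardy}
For Lipschitz functions $f$ supported in a small ball about $0$,
\[
\int f^2\,d\mu\le C\sum_{j=1}^k\int|Z_{E_j}f|^2\,d\mu .
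\]
\end{lem}

\begin{proof}
By mollification we may assume $f\in C^1$. Multiply the $C^1$ field $Z_E$ by a cutoff equal to $1$ near $0$, and let $\Phi_E^s$ be the resulting flow. It fixes $0$. We have $Z_Ep=T(x)Ep$, where $T(x)=(Y_jp_i(x))$, and $\dv Z_E(0)=\tr(TE)$. Hence $p\circ\Phi_E^s=B_E^s(x)p$, where $B_E^s$ is continuous and invertible and $B_E^s(0)=e^{sTE}$. The Jacobian of $\Phi_E^s$ is continuous and equals $\det e^{sTE}$ at $0$.

It follows that composition with $\Phi_E^s$ is bounded on $L^2(\mu)$, uniformly for $|s|\le1$. So $\|f\circ\Phi_E^1-f\|\le C\|Z_Ef\|$ in this norm. For $\Phi=\Phi_{E_k}^1\circ\dots\circ\Phi_{E_1}^1$, telescoping gives
\[
\|f\circ\Phi-f\|\le C\sum_j\|Z_{E_j}f\| .
\]
On the other hand, as $x\to0$ we have $|p(\Phi(x))|\le(\|B\|+o(1))|p(x)|$, and the Jacobian of $\Phi$ tends to $\det B$. Fix $\vartheta$ with $\|B\|^\sigma/\det B<\vartheta^2<1$. If the support of $f$ is small, a change of variables gives $\|f\circ\Phi\|\le\vartheta\|f\|$. Thus $(1-\vartheta)\|f\|\le\|f\circ\Phi-f\|$.
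\end{proof}

\begin{prop}\label{nonexc}
If $T$ is nonexceptional, \eqref{contra} is impossible.
\end{prop}

\begin{proof}
Fix a ball $B_{R}$ in which the preceding lemmas apply. We use the elementary identity
\begin{equation}\label{energy}
e:=A\cdot(q-p)=\tfrac12(|p|+|q|)|A|^2 ,
\end{equation}
which also underlies the comparison principles in \cite{CHMY} and \cite{CCHY}. By \eqref{div} and Lemma \ref{null},
\[
-\int A\cdot Y\varphi\le C\int\Big(|A|+\frac w{|p|}\Big)\varphi
\]
for Lipschitz $\varphi\ge0$ with compact support in $B_R$. Take $\varphi=\eta^2(\lambda-w)_+$, where $\eta\geq0$ is a cutoff and $0<\lambda<1$. Since $A\cdot Yw=e+O(w|A|)$, we get
\[
\int_{\{w<\lambda\}}\eta^2e\le C\int_{\{w<\lambda\}}\Big(\lambda\eta|A|(\eta+|D\eta|)+\frac{\lambda^2\eta^2}{|p|}\Big).
\]
Young's inequality and \eqref{energy} yield
\begin{equation}\label{cacc}
\int_{\{w<\lambda\}}\eta^2e\le C\lambda^2\int_{\{w<\lambda\}}\frac{\eta^2+|D\eta|^2}{|p|}.
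\end{equation}

Because $Ep\cdot p=0$, \eqref{qp} gives
\[
|Z_Ew|=|Ep\cdot(q-wb)|\le C|p|(|q||A|+w).
\]
Hence $|p|^{-\sigma}|Z_Ew|^2\le C(e+w^2)$. Apply Lemma \ref{hardy} to $\eta(\lambda-w)_+$ and use \eqref{cacc}. For $\rho'<\rho\le R$ we find
\[
\mu\big(\{w<\lambda/2\}\cap B_{\rho'}\big)\le\frac C{(\rho-\rho')^2}\int_{\{w<\lambda\}\cap B_\rho}\frac{dx}{|p|}\le\frac{C\lambda^\kappa}{(\rho-\rho')^2}\,\mu\big(\{w<\lambda\}\cap B_\rho\big).
\]
Here $\kappa=(\sigma-1)/(2d)>0$, and the last step uses Lemma \ref{hopf}.

Let $\rho_j=R(1+1/j)/2$ and $\mu_j=\mu(\{w<2^{-j}\}\cap B_{\rho_j})<\infty$. Then $\mu_{j+1}\le Cj^42^{-\kappa j}\mu_j$, so $\mu_j\le C2^{-cj^2}$. But $w$ is Lipschitz and $w(0)=0$, so $\mu_j\ge c2^{-mj}$. This is a contradiction.
\end{proof}

\subsection*{The exceptional case}
Replacing $t$ by $-t$ and $(u,v)$ by $(-v,-u)$ preserves \eqref{hyp} and \eqref{contra}, and replaces $T$ by $-(T+D)$. By Proposition \ref{nonexc}, we may therefore assume that both $T$ and $T+D$ are exceptional. We are then in case (b), so $u,v\in C^3$. The two matrices have the same skew part, so $T=T_0\oplus0$ and $D=D_0\oplus0$.

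The vectors $Y_i(0)$ are independent. Choose linear coordinates $x=(z,\tau)\in\R^r\times\R^{m-r}$ with $Y_i(0)=\partial_{z_i}$. Then
\begin{equation}\label{taylor}
p=Tz+O(|\tau|+|x|^2),\qquad q=(T+D)z+O(|\tau|+|x|^2).
\end{equation}

\begin{lem}\label{Dnonzero}
$D\ne0$.
\end{lem}

\begin{proof}
Since $T_0$ is not symmetric and $\det T_0\le0$, there is a multiple $J$ of a quarter turn such that $JT_0$ has eigenvalues $1$ and $-\gamma$, with $0\le\gamma<1$. Let $e_1,e_2$ be corresponding eigenvectors. Write $z=se_1+\eta e_2+z''$ with $z''\in\ker W$, and put $p_0=Tz$. Then
\[
Z:=Jp_0\cdot\nabla_z=s\partial_s-\gamma\eta\partial_\eta .
\]
The operator $\mathcal L_0=\dv_z(N'(p_0)\nabla_z)$ satisfies
\[
\|J\|^2|p_0|^3\mathcal L_0=Z^2-\kappa Z+\|J\|^2|p_0|^2\Delta_{z''},\qquad\kappa=3Z\log|p_0|-(1-\gamma).
\]
Fix $\alpha$ with $2+\gamma<\alpha<3$. For $s>0$ put
\[
\varphi=s^\alpha-g-s^{\alpha-2}\big(\delta|z''|^2+\Lambda|\tau|^2\big),\qquad g=\sqrt{g_1^2+g_2^2},
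\]
where $g_1=\delta^{-1}s^{\alpha-1}\eta$ and $g_2=\delta s^\alpha$. We shall choose in turn $\delta$ small, $\Lambda$ large and $s_0$ small.

On the cone $\mathcal C=\{s>0,\ \varphi\ge0\}$ we have $|\eta|\le\delta s$, $|z''|\le\delta^{-1/2}s$ and $|\tau|\le\Lambda^{-1/2}s$. In particular, $|p_0|$ is comparable to $s$ and $\kappa=2+\gamma+O(\delta)$. Now $Zg_2=\alpha g_2$ and $Zg_1=\lambda g_1$, where $\lambda=\alpha-1-\gamma$. For small $\delta$ we have $0<\lambda<\kappa$, and therefore
\[
(Z^2-\kappa Z)g=\frac{\lambda(\lambda-\kappa)g_1^2+\alpha(\alpha-\kappa)g_2^2}{g}+\frac{(\alpha-\lambda)^2g_1^2g_2^2}{g^3}\le C\delta s^\alpha .
\]
Also $(Z^2-\kappa Z)s^{\alpha-2}\le0$, because $0<\alpha-2<\kappa$. The term with $\Delta_{z''}$ contributes $O(\delta s^\alpha)$. Since $(Z^2-\kappa Z)s^\alpha=\alpha(\alpha-\kappa)s^\alpha$, we can fix $\delta$ so that
\[
\mathcal L_0\varphi\ge c\,s^{\alpha-3}\quad\text{on }\mathcal C,
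\]
with $c$ independent of $\Lambda$. The bounds $|D_z^j\varphi|\le Cs^{\alpha-j}$ on $\mathcal C$, for $j=1,2$, are also independent of $\Lambda$.

By \eqref{taylor}, $p=p_0+O(\Lambda^{-1/2}s+s^2)\ne0$ on $\mathcal C\cap\{s\le s_0\}$. By \eqref{contra}, $w\ge\eps\varphi$ on the boundary of this set for some $\eps\in(0,1)$. Suppose that $w-\eps\varphi$ has a negative interior minimum. At that point $0\le w<\eps\varphi$, $Dw=\eps D\varphi$ and $D^2w\ge\eps D^2\varphi$. Hence
\[
q-p=\eps\big(\nabla_z\varphi+O_\Lambda(s^\alpha)\big)=o(s).
\]
Moreover $Y_iY_j\varphi=\varphi_{z_iz_j}+O_\Lambda(s^{\alpha-1})$ and $Y_ip_j=T_{ji}+o(1)$, where the $o$-terms refer to $s_0\to0$. Expand $N'(q)-N'(p)$ to first order and use the symmetry of the third derivatives of $|\zeta|$. The left side of \eqref{lin1} is then at least
\[
\eps\big(\mathcal L_0\varphi-(C\Lambda^{-1/2}+o(1))s^{\alpha-3}\big),
\]
while the right side is $O_\Lambda(\eps s^{\alpha-2})$. This is impossible for $\Lambda$ large and $s_0$ small.

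Thus $w(se_1,0)\ge\eps(1-\delta)s^\alpha$ for small $s>0$. Since $\alpha<3$ and $w\in C^3$, it follows that $e_1\cdot De_1>0$.
\end{proof}

\begin{lem}\label{Dzero}
$D=0$.
\end{lem}

\begin{proof}
Let $V=(V^z,V^\tau)$ be the vector field $\sum_i(n_iY_i-\nu_iY_i^u)$. By \eqref{div} and Lemma \ref{null}, $\dv V\le C$ in the sense of distributions. We have $V^z=A+O(|x|)$ and $V^\tau=O(|x|)$. The fields
\[
(V^z,\eps^{-1/2}V^\tau)(\eps z,\eps^{3/2}\tau)
\]
are locally uniformly bounded and have divergence at most $C\eps$. By \eqref{taylor} they converge almost everywhere as $\eps\to0$. The limit depends only on the component $y$ of $z$ in $(\ker W)^\perp\cong\R^2$. We conclude that
\[
A_0(y)=N((T_0+D_0)y)-N(T_0y)\quad\text{satisfies}\quad\dv A_0\le0\ \text{ in }\mathcal D'(\R^2).
\]
Test this with $\varphi_\eps=\exp(-\frac12y\cdot D_0y-\frac\eps2|y|^2)$, which is allowed since $A_0$ is bounded. We obtain
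\begin{equation}\label{gauss}
\int e_0\,\varphi_\eps\le\eps\int|A_0||y|\varphi_\eps,\qquad e_0:=A_0\cdot D_0y .
\end{equation}
By the identity \eqref{energy}, $e_0\ge0$, with equality only where $A_0=0$.

We claim that $A_0=0$ almost everywhere. This is trivial if $D_0=0$. If $D_0$ is definite, let $\eps\to0$ in \eqref{gauss}. Suppose $D_0$ has rank one, with the $y_2$-axis as kernel. Then the right side of \eqref{gauss} stays bounded, so $e_0\varphi_0$ is integrable on $\R^2$. If $T_0$ vanishes on the $y_2$-axis, then $e_0\varphi_0$ is independent of $y_2$, and so it is zero. Otherwise $|A_0|\le C|y_1|/|y|$, and the right side of \eqref{gauss} is $O(\sqrt\eps)$. This proves the claim.

So $(T_0+D_0)y$ is a positive multiple of $T_0y$ for almost every $y$. If $T_0$ is invertible, then $T_0^{-1}(T_0+D_0)$ is scalar. If $T_0$ has rank one, the two matrices have the same range and the same kernel. In both cases $T_0+D_0=\lambda T_0$ for a constant $\lambda$. Comparing skew parts gives $\lambda=1$.
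\end{proof}

\begin{proof}[Proof \textup{(of Theorem \ref{A})}]
If the conclusion fails, \eqref{contra} holds. By Proposition \ref{nonexc}, both $T$ and $T+D$ are exceptional. This is impossible in case (a). In case (b), Lemmas \ref{Dnonzero} and \ref{Dzero} contradict each other.
\end{proof}

\section{Proofs of Theorems B, C and Corollaries D, E, F}

\begin{proof}[Proof \textup{(of Theorem \ref{B})}]
By Proposition \ref{size}, $\mathcal H^{m-1}(S)=0$. Hence $\Omega'=\Omega\setminus S(u)$ is connected and dense in $\Omega$. The given touching point is either nonsingular or has $\omega\ne0$. By Theorem \ref{A}(b), $K\cap\Omega'$ is nonempty in either case. Near a nonsingular point, $\xi\cap\ker d(u-t)$ has corank one in $\xi$ and is tangent to $\Sigma_u$. By (R) its Lie span is all of $T\Sigma_u$. Proposition \ref{nonsing} shows that $K\cap\Omega'$ is open. It is also closed in $\Omega'$, so $K=\Omega$.
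\end{proof}

\begin{proof}[Proof \textup{(of Theorem \ref{C})}]
At any singular point of $u$, the matrix $(Y_j^up_i)$ minus its transpose represents $\omega$. By (L), $Dp$ has rank at least two there. So $\mathcal H^{m-1}(S(u))=0$, and $\Omega'=\Omega\setminus S(u)$ is connected and dense. By Theorem \ref{A}(a), $K$ meets $\Omega'$.

It remains to check the first hypothesis of Proposition \ref{nonsing}. At a nonsingular point, suppose that a covector on $T\Sigma_u$ annihilates $\xi\cap T\Sigma_u$ and the brackets of its sections. Extend it to a covector $\theta$ on $TM$ annihilating $\xi$. Then $\omega_\theta$ vanishes on the hyperplane $\xi\cap T\Sigma_u$ of $\xi$, so its rank is at most two. By (L), $\theta=0$. We conclude as in the previous proof.
\end{proof}

\begin{proof}[Proof \textup{(of Corollary \ref{D})}]
The annihilator of $\xi$ is spanned by $dt+\sum_jF_jdx^j$, whose Levi form has matrix $(\partial_kF_j-\partial_jF_k)$. So (L) holds and Theorem \ref{C} applies.
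\end{proof}

\begin{proof}[Proof \textup{(of Corollary \ref{E})}]
Near a common boundary point we can choose coordinates with $U_1=\{t>v\}$ and $U_2=\{t>u\}$. Then $v\ge u$ and $H(v)-H(u)\le h(x,v)-h(x,u)\le C_0(v-u)$. By Theorem \ref{C}, the closed set $\partial U_1\cap\partial U_2$ is open in both boundaries.
\end{proof}

\begin{proof}[Proof \textup{(of Corollary \ref{F})}]
Sufficiency is Theorem \ref{C}. If (L) fails, some functional $\theta$ on the second layer has a Levi form of rank two. Choose an orthonormal basis of the first layer in which $X_3,\dots,X_r$ span the kernel of $\omega_\theta$. There is a homomorphism $\Pi$ onto $H_1$ that sends $X_1,X_2$ to the standard frame and the other $X_i$ to $0$. Left-invariant fields are divergence free, so $H_{\phi\circ\Pi}=H_\phi\circ\Pi$. The preimages of the graphs \eqref{H1} violate the SMP.
\end{proof}

\section{Counterexamples and proof of Theorem G}

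The notation of this section is independent of Sections 2--4. We first give a criterion for (R). It is a version for vector fields of the description of hypergenerated algebras in \cite[Section 3.1]{LNPV}.

\begin{lem}\label{crit}
Let $X_1,\dots,X_r$ be a bracket generating frame of $\xi$. Let $V_1$ and $V_2$ be the real spans of the fields $X_i$ and $[X_i,X_j]$. Suppose that $[X_1,X_2]=0$, and that $[X,V_1]=V_2$ for every nonzero real combination $X$ of $X_1$ and $X_2$. Then \textup{(R)} holds.
\end{lem}

\begin{proof}
For a nonzero functional $\lambda$ on $V_2$, the form $\lambda([\cdot,\cdot])$ on $V_1$ has an isotropic plane that meets its kernel trivially. So its rank is at least four, and it vanishes on no hyperplane. Hence $[P,P]=V_2$ for every hyperplane $P\subset V_1$.

Let $Z_1,\dots,Z_{r-1}$ be a local frame of $\xi'$, completed by $Z_r$ to a frame of $\xi$. Freezing the coefficients of the $Z_a$ at each point, we see that every $[X_i,X_j]$ is, modulo $\xi$, a smooth combination of the $[Z_a,Z_b]$ with $a,b<r$. Let $\mathcal A$ be the Lie span of $\xi'$, and put $\mathcal N=\mathcal A+C^\infty Z_r$. Then $\mathcal N$ contains the sections of $\xi$ and their first brackets. So $[Z_a,\mathcal N]\subset\mathcal N$ for $a<r$, and hence $[\mathcal A,\mathcal N]\subset\mathcal N$. Thus $\mathcal N$ is a Lie algebra. It has rank $m+1$, so $\mathcal A$ has rank at least $m$.
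\end{proof}

\begin{proof}[Proof \textup{(of Theorem \ref{G}(a))}]
Here $V_2$ is spanned by $y_1\partial_t$ and $y_2\partial_t$. So the step is three, and Lemma \ref{crit} applies with the pair $\partial_{y_1},\partial_{y_2}$.

Let $\rho=|y|$, and consider $\frac12g(x)\rho^2$ with $g>0$. Then
\[
\nabla(\tfrac12g\rho^2)+\vec F=(\rho^2\zeta,\,gy),\qquad\zeta=\rho^{-2}(y_1^2-y_2^2,-2y_1y_2)+\tfrac12\nabla g .
\]
The vector $\zeta$ depends only on $x$ and $y/\rho$. With $R=(g^2+\rho^2|\zeta|^2)^{1/2}$ we get
\begin{align*}
H_{\vec F}(\tfrac12g\rho^2)&=\frac1\rho\,\partial_\rho\Big(\frac{\rho g}R\Big)+\rho\dv_x\frac\zeta R\\
&=\frac1\rho+\rho\Big(-\frac{3|\zeta|^2}{2g^2}+\frac{\Delta g}{2g}-\frac{\zeta\cdot\nabla g}{g^2}\Big)+O(\rho^3).
\end{align*}
For $g=1$ the coefficient of $\rho$ is $-3/2$. For $g=2-2|x|^2$ it is $-19/8+O(|x|)$. Hence
\[
H_{\vec F}(v)-H_{\vec F}(u)=\rho\big(-\tfrac78+O(|x|+\rho^2)\big).
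\]
The other assertions are immediate.
\end{proof}

\begin{proof}[Proof \textup{(of Theorem \ref{G}(b))}]
Step 1: a linear inequality. For $z\geq0$ and $\tau\in\R$ put
\[
R=\sqrt{z^2+\tau^2},\qquad Q=(z^2-\tau^2)^2+\tau^4,\qquad f=\frac{z^8}8-\frac{z^6\tau^2}6+z^2\tau^6+\tau^8 .
\]
Then $f_z=zR^2Q$. So $Q$ and $f$ are comparable to $R^4$ and $R^8$. With $P_0=z^{4-\eps}Q$ we have $zf_z/P_0=z^{\eps-2}R^2$, and therefore
\begin{multline}\label{model}
f_{zz}+\frac{f_z}z+\Gamma f_{\tau\tau}-(f_z\partial_z+\Gamma f_\tau\partial_\tau)\log P_0\\
=Q\big(\eps z^2-(2-\eps)\tau^2\big)+\Gamma\Big(f_{\tau\tau}-\frac{f_\tau Q_\tau}Q\Big).
\end{multline}
The right side is homogeneous of degree six, and the coefficient of $\Gamma$ equals $-z^6/3$ at $\tau=0$. Fix $\Gamma>0$ so small that the right side is negative on $R=1$ when $\eps=0$. Then fix $\eps=6/L$, with $L$ a large even integer, so that the right side is at most $-cR^6$.

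Step 2: the structure. Let $y\in\R^2$, $\rho=|y|$, $z=\rho^L$ and $\kappa=\rho^{L-1}$. Then $f$ and $P_0=\rho^{4L-6}Q$ are polynomials in $(y,\tau)$. Let $h_i(y)$ be positive multiples of the monomials of degree $L-1$, normalized so that $\sum_ih_i^2=\Gamma L^2\kappa^2$. Let $P_1,P_2,\dots$ be all the monomials
\[
\delta\,y^\alpha\tau^k,\qquad0\le k\le4,\quad|\alpha|=8L-6-kL,
\]
where $\delta>0$ is small. Note that $P_0$ is a linear combination of them. On the Euclidean space with coordinates $(x,y,\tau,s_i,\sigma_j,t)$, $x\in\R^2$, take Lebesgue measure and the orthonormal frame
\[
\partial_{y_1},\ \partial_{y_2},\ \partial_{x_1},\ \partial_{x_2},\qquad\partial_{s_i}+h_i\partial_\tau,\qquad\partial_{\sigma_j}+P_j\partial_t\quad(j\ge0).
\]
This frame is bracket generating. Its first brackets span the same space as the fields
\[
y^\alpha\partial_\tau\quad(|\alpha|=L-2),\qquad y^\alpha\tau^k\partial_t\quad(0\le k\le4,\ |\alpha|=8L-7-kL).
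\]
Any nonzero directional derivative in $y$ maps the homogeneous polynomials of a given degree onto those of one degree less. So Lemma \ref{crit} gives (R). The $P_j$ do not depend on $\sigma$ or $t$, so $H(0)=0$.

Step 3: the mean curvature. We work where $y\ne0$. For functions of $(y,\tau)$ write
\[
\langle a,b\rangle=\nabla_ya\cdot\nabla_yb+\Gamma L^2\kappa^2a_\tau b_\tau,\qquad\Delta'=\Delta_y+\Gamma L^2\kappa^2\partial_\tau^2 .
\]
Put $\Theta=\sum_{j\ge0}P_j^2$ and $G=\langle f,f\rangle=L^2\kappa^2(f_z^2+\Gamma f_\tau^2)$. The left side of \eqref{model}, multiplied by $L^2\kappa^2$, is $\Delta'f-\langle f,\log P_0\rangle$. We have $|\nabla_yf|\le C\kappa zR^6$ and $|f_\tau|\le CR^7$. For $j\ge1$ we also have
\[
|P_j|+\rho|\nabla_yP_j|+R|\partial_\tau P_j|\le C\delta P_0 .
\]
Hence $|\langle f,\log(\Theta/P_0^2)\rangle|\le C\delta^2\kappa^2R^6$. Moreover $f_z^2+\Gamma f_\tau^2$ is homogeneous and positive for $R>0$. For small $\delta$ we obtain
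\begin{equation}\label{est}
\Delta'f-\tfrac12\langle f,\log\Theta\rangle\le-c\kappa^2R^6,\qquad|\langle f,\log\Theta\rangle|+|\langle f,\log G\rangle|\le C\kappa^2R^6 .
\end{equation}

Let $v=g(x)f$ with $g=2-\Lambda|x|^2$, where $\Lambda\ge1$ and $|x|<1/\Lambda$. Then $1\le g\le2$ and $|\nabla g|\le2$. The constants below do not depend on $\Lambda$. With $D^2=\Theta+g^2G+f^2|\nabla g|^2$,
\[
H(v)=\dv_x\frac{f\nabla g}D+\frac gD\Big(\Delta'f-\frac{\langle f,D^2\rangle}{2D^2}\Big).
\]
The first term is
\[
\frac fD\Big(-4\Lambda-\frac{gG|\nabla g|^2}{D^2}+2\Lambda\frac{f^2|\nabla g|^2}{D^2}\Big)\le-\frac{2\Lambda f}D .
\]
For the second we use $\langle f,D^2\rangle\ge\Theta\langle f,\log\Theta\rangle+g^2G\langle f,\log G\rangle$ and \eqref{est}. Altogether,
\[
D\,H(v)\le-2\Lambda f+g\kappa^2R^6\Big(-c+C\Big(1-\frac\Theta{D^2}\Big)\Big).
\]
Where $R\ge\kappa$, the last term is at most $Cf$, so $H(v)<0$ if $\Lambda$ is large. Where $R\le\kappa$,
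\[
1-\frac\Theta{D^2}\le\frac{C\kappa^2R^{14}}{\rho^{8L-12}R^8}\le\frac{C\kappa^8}{\rho^{8L-12}}=C\rho^4 ,
\]
so $H(v)<0$ if $\rho$ is small. By continuity, $H(v)\le0$ also at the nonsingular points with $y=0$. Finally, $v\ge0$, with equality exactly where $y=0$ and $\tau=0$.
\end{proof}

It remains to lift the examples. Give $t$ weight $3$ in (a). In (b), give $\tau$ weight $L$ and $t$ weight $8L-5$. All other variables have weight $1$. Each frame is then homogeneous of degree $-1$, so it generates a stratified Lie algebra, in which $\partial_t$ is central. The corresponding Carnot group satisfies (R) by Lemma \ref{crit}. It acts transitively through the flows of the frame, and the orbit map $\Pi$ is a submersion carrying its left-invariant frame to the given one. All these fields are divergence free, so $H_{\phi\circ\Pi}=H_\phi\circ\Pi$. The preimages of our hypersurfaces are graphs in the central direction $\partial_t$, and they have the same properties.

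\section{Appendix}

\textbf{A: Bony's invariance theorem.} Let $K$ be closed in an open subset of $\R^m$. A vector field $Z$ is \emph{tangent to $K$} if $Z(x_1)\perp x_1-x_*$ whenever an open ball with center $x_*$ misses $K$ and has $x_1\in K$ on its boundary.

\begin{lem}[{\cite[Th\'eor\`eme 2.1]{Bo}}]\label{bony}
If a Lipschitz vector field is tangent to $K$, then each of its integral curves that meets $K$ is contained in $K$.
\end{lem}

\textbf{B: Small closed sets.} Let $S\subset\Omega$ be relatively closed with $\mathcal H^{m-1}(S)=0$. We have used the standard fact that $\Omega\setminus S$ is connected, and also the following one.

\begin{lem}\label{null}
Let $V$ be a bounded vector field of class $C^1$ in $\Omega\setminus S$, with $\dv V\le f$ there for some $f\in L^1_{\mathrm{loc}}(\Omega)$. Then $-\int V\cdot D\varphi\le\int f\varphi$ for every Lipschitz $\varphi\ge0$ with compact support in $\Omega$.
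\end{lem}

\begin{proof}
Cover $S\cap\operatorname{supp}\varphi$ by finitely many balls with radii $r_j<\eps$ and $\sum_jr_j^{m-1}<\eps$. There is a Lipschitz function $0\le\chi\le1$ that vanishes on these balls and satisfies $\int(|D\chi|+1-\chi)\le C\eps$. Integrate the inequality against $\chi\varphi$ and let $\eps\to0$.
\end{proof}

\end{document}
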